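# Familywise error control after screening under positive Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** When many one-sided hypotheses are tested, it is natural to discard the unpromising ones and correct only for those that remain. The conditionalized Bonferroni procedure does this without reserving any error probability for the screening. Ellis, Pecanka and Goeman conjectured that it controls the familywise error rate whenever the test statistics are jointly normal with nonnegative correlations. We prove the conjecture at every level α ≤ 0.1, for any number of hypotheses, any means, any screening threshold and any such correlation matrix. Under total positivity, which includes equicorrelation and comparisons with a control, we prove it at every level, and with the larger Šidák constants. For general nonnegative correlations and α > 0.1, we prove control only after a small change in the constants.

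## 1 Introduction

### 1.1 Literature review

Many studies compare a large collection of treatments, policies or institutions with a benchmark. Often most of them fall well short of it. A Bonferroni correction then spends nearly all of its error probability on hypotheses that have no realistic chance of being rejected.

Two-stage methods address this by first forming a set of candidates. The standard construction reserves part of the error probability for the first stage [2, 17]. Li, Nassif and Luedtke [14] use it for inference about optimal policies, in work that motivates ours, and make two observations. First, an intersection-union argument [3] traces a second-stage failure to a single extreme candidate, so that only one marginal distribution is needed. Second, analyzing the two stages jointly can recover what a union bound loses.

Ellis, Pecanka and Goeman [8] and Zhao, Small and Su [20] proposed a two-stage method that reserves nothing for the first stage. It keeps the $R$ p-values that are at most a fixed $\lambda$ and compares them with $\lambda\alpha/R$. Related devices appear in online testing [19] and directional inference [11]. This *conditionalized Bonferroni procedure* is valid under independence and can fail under negative correlation. Ellis et al. conjectured that it is valid for all nonnegatively correlated normal statistics [8, Sections 4, 6 and 9].

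They proved the conjecture for two statistics with zero means. For equicorrelated statistics they reduced it to an integral inequality, which they checked numerically for $\alpha\le0.368$. They also treated mixtures of independent models, and limits in which the proportion of candidates converges to a constant. We know of no later progress on the conjecture. Simulations support it, but a long-believed conjecture about the Benjamini–Hochberg procedure under Gaussian dependence was recently disproved [7].

We prove the conjecture for all $\alpha\le0.1$, and for all $\alpha$ under total positivity. For general correlations our argument loosely resembles that of [14]: we attribute each error to one extreme candidate, and we account for screening and testing together. Our extreme candidate is random. We handle this by conditioning on regression residuals, as in selective inference [13] and conditional calibration [9].

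### 1.2 Notation and objectives

Let $Y\sim N(\mu,\Sigma)$ in $\mathbb R^m$, where $\Sigma=(\rho_{ab})$ is a correlation matrix that need not be known. We test $H_i:\mu_i\le0$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$.

**Condition 1 (Nonnegative correlations).** $\rho_{ab}\ge0$ for all $a,b$.

Fix $\alpha,\lambda\in(0,1)$; the case $\lambda=1$ involves no screening. Define

$$q(y)=\bar\Phi(y)/\lambda,\qquad z=q^{-1}(1),\qquad U_i=q(Y_i).$$

We call $i$ a *candidate* if $U_i\le1$, or equivalently $Y_i\ge z$. Let $R$ be the number of candidates and $M=\min_iU_i$. An index attaining $M$ is a *leader*. We also regard $U_i$, $R$ and $M$ as functions of a point $y\in\mathbb R^m$.

Given constants $1>t_1\ge\dots\ge t_m>0$, the single-step procedure rejects each candidate with $U_i\le t_R$. The step-down procedure compares the ordered values $U_i$ of the candidates with $t_R,t_{R-1},\dots$, and rejects until the first comparison fails. The choice $t_k=\alpha/k$ gives the conditionalized Bonferroni and Holm procedures. Our objective is to bound the familywise error rate (FWER), the probability of rejecting some true hypothesis.

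Suppose that $r$ true hypotheses are candidates. If either procedure rejects a true hypothesis, then the smallest $U_i$ among the true hypotheses is at most $t_r$. We may therefore delete the false hypotheses. **From now on we assume $\mu\le0$ coordinatewise**, and we bound the probability of

$$\mathcal E=\{R\ge1,\ M\le t_R\}.$$

Section 2 treats totally positive distributions, where a short argument gives a sharp bound. Section 3 assumes only Condition 1. Proofs are in the appendices.

## 2 Sharp calibration under a total positivity assumption

**Condition 2 (Total positivity).** $\Sigma$ is nonsingular and the off-diagonal entries of $\Sigma^{-1}$ are nonpositive.

This is the Gaussian form of multivariate total positivity of order two. It implies Condition 1 and is inherited by principal submatrices [12], so deleting false hypotheses preserves it. It holds when $\rho_{ab}=v_av_b$ for $a\ne b$ with $v_a\in[0,1)$, which covers equicorrelation and unbalanced comparisons with a control. It also holds when $\rho_{ab}=\rho^{|a-b|}$ with $\rho\in[0,1)$.

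We compare the region where no error occurs with the whole sample space by stretching the former until it covers the latter. For $t\in(0,1)$, define $T_t:(-\infty,q^{-1}(t))\to\mathbb R$ by $T_t(s)=s$ for $s\le z$ and

$$\Phi(s)=(1-t)\Phi(T_t(s))+t\Phi(z)\qquad\text{for }z<s<q^{-1}(t).\tag{1}$$

Let $g_t(s)=T_t(s)-s$, applied coordinatewise to vectors. On $\{M>t\}$, define

$$\Theta_t(y)=y+\Sigma g_t(y).$$

The inverse of $\Theta_t$ is a proximal map in the sense of Moreau [15]. Monotone changes of variables are a familiar route to Gaussian inequalities [6]. The useful feature of this one is that its cost is bounded in terms of the number of candidates at $y$.

**Lemma 1 (Cost of stretching).** Suppose that Condition 1 holds and $\Sigma$ is nonsingular. For every Borel set $B\subseteq\{M>t\}$,

$$P\{Y\in\Theta_t(B)\}\le E\big[(1-t)^{-R}\,\mathbf 1\{Y\in B\}\big].$$

We need a different value of $t$ for each number of candidates. The next lemma ensures that the stretched pieces leave no gaps.

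**Lemma 2 (Covering).** Let $C_k=\{R=k,\ M>t_k\}$. Under Condition 2,

$$\{R\ge1\}\subseteq\bigcup_{k=1}^m\Theta_{t_k}(C_k).$$

**Theorem 1 (Control at every level).** Suppose that Condition 2 holds, and let $t_k=1-(1-\alpha)^{1/k}$. For all $\alpha,\lambda\in(0,1)$,

$$P(\mathcal E)\le\alpha P(R\ge1).$$

Hence both procedures control the FWER at level $\alpha$, with these constants or with the smaller constants $\alpha/k$.

Equality holds when $\Sigma=I$ and $\mu=0$. In that case, given the candidate set, the corresponding $U_i$ are independent and uniform on $(0,1)$.

## 3 Error control without total positivity

### 3.1 Overview of the argument

Under Condition 1 alone, our proof of Lemma 2 does not apply. We instead study each possible leader through its marginal distribution.

The boundary of $\mathcal E$ lies in finitely many hyperplanes of the form $\{y_i=c\}$, so $P(\mathcal E)$ is continuous in $\Sigma$. Replacing $\Sigma$ by $(1-2\epsilon)\Sigma+\epsilon I+\epsilon\mathbf 1\mathbf 1^\top$ and letting $\epsilon\downarrow0$, we may assume in the lemmas and proofs that $\Sigma$ is nonsingular and $0<\rho_{ab}<1$ for $a\ne b$. The leader is then almost surely unique.

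Let $\Sigma_a$ be the $a$th column of $\Sigma$. The *$a$-line* through $y$ consists of the points

$$y^{a,u}=y+\{q^{-1}(u)-y_a\}\Sigma_a,\qquad 0<u<1/\lambda.$$

We have $U_a=u$ at $y^{a,u}$, and every coordinate decreases as $u$ increases. Since $Y-Y_a\Sigma_a$ is independent of $Y_a$, every nonnegative measurable $\psi$ satisfies

$$E\,\psi(Y)=E\int_0^{1/\lambda}\psi(Y^{a,u})f_a(u)\,du,\qquad f_a(u)=\lambda e^{\mu_aq^{-1}(u)-\mu_a^2/2}.\tag{2}$$

The density $f_a$ is nondecreasing because $\mu_a\le0$.

An index $b\ne a$ is a candidate at $y^{a,u}$ exactly when $u$ is at most the *exit point*

$$e_{ab}=q\{y_a-(y_b-z)/\rho_{ab}\}.$$

Thus, for $u\le1$, the number of candidates is

$$R_a(u)=1+\#\{b\ne a:e_{ab}\ge u\},$$

which is nonincreasing and left-continuous. Because $\rho_{ab}<1$, the index $a$ is a leader exactly when $u\le\sigma_a$, for some $\sigma_a>0$. Define

$$\tau_a=\max\{u\le\min(\sigma_a,1):u\le t_{R_a(u)}\},\qquad k_a=R_a(\tau_a).$$

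The quantities $e_{ab}$, $R_a(\cdot)$, $\tau_a$ and $k_a$ are constant along each $a$-line. If $\mathcal E$ occurs with leader $a$, then $U_a\le\tau_a$. Hence, by (2),

$$P(\mathcal E)\le\sum_aE[\tau_af_a(\tau_a)].\tag{3}$$

**Lemma 3 (Bounds on the thresholds).** The following hold at every point.

(a) If $\tau_b\le U_b\le1$, then $\tau_b\le\min(M,t_R)$.

(b) If $a\ne b$, $U_b\le1$ and $e_{ab}\le1$, then $\tau_b\le U_aU_b$.

### 3.2 A union bound over leaders

On an $a$-line, the probability of an error can be charged to the points where $a$ is a candidate with $U_a>\tau_a$. By Lemma 3(a), each of the $R$ candidates at a point charges it at most $t_R/(1-t_R)$. This resembles the usual arguments for false discovery rates under positive dependence [1, 4].

**Proposition 1 (Control with modified constants).** Under Condition 1,

$$P(\mathcal E)\le\max_k\frac{kt_k}{1-t_k}.$$

In particular, $t_k=\alpha/(k+\alpha)$ gives FWER control at every level $\alpha$.

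Guo and Romano [10] use the same constants for independent directional tests. For $t_k=\alpha/k$, the proposition gives only $\alpha/(1-\alpha)$.

### 3.3 A joint analysis of the two stages

From here on, $t_k=\alpha/k$. Proposition 1 charges nothing to the part of each line on which $U_a\le\tau_a$. Using that part is difficult because additional candidates can appear there, and each brings a charge of its own.

We move part of these charges elsewhere. If $b$ has only just become a candidate because $Y_a$ is large, we move some of its charge along the $b$-line and then along an $a$-line. It ends at points where screening has removed $b$, so that the remaining candidates have more room. This gives the following inequality, in which $\pi_r=P(R=r)$.

**Lemma 4 (Joint bound).** If $\alpha\le0.1$, then

$$\Big(1+\frac{\alpha}{64}\Big)P(\mathcal E)\le\alpha(1-\pi_0)+\frac{\alpha^2}{4(1-\alpha)}\,\pi_1.$$

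The only remaining loss comes from outcomes with exactly one candidate. Positive association forces enough outcomes with no candidate to pay for it, unless one index is almost always a candidate. That case has a separate argument.

**Lemma 5 (One dominant candidate).** Fix $a$. Let $\varepsilon=P(U_a>1)$, and let $\nu_a$ be the probability that $a$ is the only candidate. If $\varepsilon\le\min(\nu_a,\alpha/3)$, then $P(\mathcal E)\le\alpha$.

**Theorem 2 (The conjecture at conventional levels).** Suppose that Condition 1 holds and $\alpha\le0.1$. For every $m$, every mean vector and every $\lambda\in(0,1)$, the conditionalized Bonferroni and Holm procedures control the FWER at level $\alpha$.

The result extends to asymptotically normal estimators, such as estimators of the values of finitely many policies.

**Corollary 1.** Fix $m$, and let $\theta_n\in\mathbb R^m$ be any sequence. Suppose that the vector with entries $n^{1/2}(\hat\theta_{n,i}-\theta_{n,i})/s_{n,i}$ converges in distribution to $N(0,\Sigma)$, and that $\hat s_{n,i}/s_{n,i}\to1$ in probability. If $\Sigma$ and $\alpha$ satisfy the assumptions of Theorem 1 or Theorem 2, then the corresponding procedures, applied to $n^{1/2}\hat\theta_{n,i}/\hat s_{n,i}$ to test $\theta_{n,i}\le0$, satisfy $\limsup_n\mathrm{FWER}\le\alpha$.

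In particular, consider the infimum of those $c$ for which none of the hypotheses $\theta_{n,i}\le c$ is rejected. This is an asymptotically valid lower confidence bound for the optimal value $\max_i\theta_{n,i}$, with no assumption about ties or near ties.

## 4 Numerical illustration

Take $m=100$, $\alpha=0.05$ and $\lambda=1/2$. The table gives the critical value $\bar\Phi^{-1}(\lambda\alpha/R)$ justified by Theorem 2. The entries are normal quantiles, not simulation results.

| Candidates $R$ | 5 | 10 | 25 | 50 | 100 |
|---|---|---|---|---|---|
| Conditionalized Bonferroni | 2.58 | 2.81 | 3.09 | 3.29 | 3.48 |
| Ordinary Bonferroni | 3.29 | 3.29 | 3.29 | 3.29 | 3.29 |

Screening helps when fewer than $\lambda m$ candidates remain, and it hurts when more remain. For comparison, suppose that a first stage spends $0.005$ on Bonferroni upper confidence bounds for the means. It can then certify a mean as negative only when its statistic is below $-3.89$. The conditionalized procedure discards every negative statistic.

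## 5 Discussion

At conventional levels, the screening rule that is valid for independent normal statistics needs no adjustment for nonnegative correlations. Under total positivity, the same is true at every level for the sharp Šidák rule.

One part of the conjecture remains open. We have not proved it when $\alpha>0.1$ and Condition 2 fails; there Proposition 1 applies with $\alpha/(k+\alpha)$ in place of $\alpha/k$. The value $0.1$ comes from the constants in Lemma 4, and we have no evidence that control fails above it. It would also be useful to know whether the Šidák constants are valid under Condition 1 alone, and to have finite-sample results for Student statistics.

## Appendix A. Proofs for Section 2

We first record properties of $g_t$. By (1), it is continuous, nonnegative and nondecreasing in $t$, and $g_t(s)\to\infty$ as $s\uparrow q^{-1}(t)$. Differentiating (1) gives

$$\phi(T_t(s))\,T_t'(s)=\phi(s)/(1-t),\qquad s>z.\tag{4}$$

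The function $\phi\circ\Phi^{-1}$ is concave, so (1) also gives $\phi(s)\ge(1-t)\phi(T_t(s))$. Hence $T_t'\ge1$, and $g_t$ is nondecreasing in $s$.

**Proof of Lemma 1.** Let $\varphi$ be the density of $Y$, and write $g=g_t(y)$. Since $g\ge0$, $\mu\le0$ and $\rho_{ab}\ge0$,

$$\frac{\varphi(y+\Sigma g)}{\varphi(y)}=\exp\{-g^\top(y-\mu)-g^\top\Sigma g/2\}\le\prod_ie^{-g_iy_i-g_i^2/2}=\prod_i\frac{\phi(T_t(y_i))}{\phi(y_i)}.$$

Suppose that no coordinate of $y$ equals $z$, and let $D=\operatorname{diag}\{g_t'(y_i)\}$. By Hadamard's inequality, the Jacobian of $\Theta_t$ satisfies

$$0<\det(I+\Sigma D)=\det(I+D^{1/2}\Sigma D^{1/2})\le\prod_iT_t'(y_i).$$

Together with (4), these bounds give

$$\varphi(\Theta_t(y))\det(I+\Sigma D)\le(1-t)^{-R(y)}\varphi(y)$$

almost everywhere. The map $\Theta_t$ is locally Lipschitz, so integrating over $B$ and applying the area formula proves the claim. ∎

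**Proof of Lemma 2.** Fix $x$ with $R(x)\ge1$, and let $K=\Sigma^{-1}$. The function

$$y\mapsto\tfrac12(y-x)^\top K(y-x)+\sum_i\int_z^{y_i}g_t(s)\,ds$$

is strictly convex, coercive and lower semicontinuous on $(-\infty,q^{-1}(t)]^m$. Its minimizer $y(t)$ is interior, because $g_t$ diverges at the upper endpoint. Therefore

$$K\{y(t)-x\}+g_t(y(t))=0,$$

that is, $\Theta_t(y(t))=x$.

We claim that $y(t)\le y(t')$ coordinatewise when $t>t'$. Put $\delta=y(t)-y(t')$, with positive and negative parts $\delta_+$ and $\delta_-$. Then

$$K\delta=g_{t'}(y(t'))-g_t(y(t)).$$

If $\delta_i>0$, the $i$th entry on the right is nonpositive, since $g_t(s)$ is nondecreasing in both $t$ and $s$. Thus $\delta_+^\top K\delta\le0$. Condition 2 gives $\delta_+^\top K\delta_-\le0$. Adding these inequalities yields $\delta_+^\top K\delta_+\le0$, so $\delta_+=0$.

We also have $R(y(t))\ge1$, since otherwise $g_t(y(t))=0$ and $y(t)=x$. Because $t_k$ is nonincreasing, $k\mapsto R(y(t_k))$ is therefore a nondecreasing map of $\{1,\dots,m\}$ into itself. Iterating it from $k=1$ reaches a fixed point $k$. For this $k$, we have $y(t_k)\in C_k$ and $x\in\Theta_{t_k}(C_k)$. ∎

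**Proof of Theorem 1.** Lemmas 1 and 2 give

$$P(R\ge1)\le\sum_k(1-t_k)^{-k}P(Y\in C_k)=\frac{P(R\ge1)-P(\mathcal E)}{1-\alpha}.$$

Rearranging proves the theorem. ∎

## Appendix B. Proofs for Section 3

Let $h=\phi/\bar\Phi=-(\log q)'$. This function is increasing, so $q$ is log-concave. We use two published results.

- **Association [16].** For a Gaussian vector with nonnegative covariances, any two coordinatewise decreasing events $A,B$ satisfy $P(A\cap B)\ge P(A)P(B)$.
- **Gaussian isoperimetry [5, 18].** Let $Z$ be standard normal in $\mathbb R^m$ and let $F$ be 1-Lipschitz. If $P\{F(Z)\le c\}=\Phi(c')$, then $P\{F(Z)\le c+d\}\ge\Phi(c'+d)$ for all $d\ge0$.

**Proof of Lemma 3.** (a) Passing from $y$ to $y^{b,\tau_b}$ does not decrease any coordinate. Thus $k_b\ge R$, so $\tau_b\le t_{k_b}\le t_R$. Also, $b$ is a leader at the new point, so $\tau_b=M(y^{b,\tau_b})\le M(y)$.

(b) Put $\rho=\rho_{ab}$, $A=y_a-z$, $B=y_b-z$ and $C=q^{-1}(\tau_b)-z$. The assumptions say that $0\le B\le\rho A$. Since $b$ is a leader at $y^{b,\tau_b}$, we have $A+\rho(C-B)\le C$. Therefore

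$$(1-\rho)C\ge A-\rho B\ge(1-\rho)(A+B).$$

Log-concavity and $q(z)=1$ now give

$$\tau_b\le q(z+A+B)\le q(z+A)\,q(z+B)=U_aU_b.\qquad∎$$

**Proof of Proposition 1.** Since $f_a$ is nondecreasing,

$$\tau_af_a(\tau_a)\le\frac{\tau_a}{1-\tau_a}\int_{\tau_a}^1f_a(u)\,du.\tag{5}$$

Combining this with (2) and (3) gives

$$P(\mathcal E)\le E\sum_a\frac{\tau_a}{1-\tau_a}\mathbf 1\{\tau_a<U_a\le1\}.$$

The sum has at most $R$ nonzero terms. By Lemma 3(a), each is at most $t_R/(1-t_R)$. ∎

**Proof of Lemma 4.** Recall that $t_k=\alpha/k$, so $\tau_ak_a\le\alpha$. On $\{R\ge1\}$, let $L=\min(M,\alpha/R)$. This function is nonincreasing in each coordinate of $y$. For $a\ne b$, define

$$d_{ab}=(\tau_b-U_a/3)_+\,\mathbf 1\{U_a\le e_{ab}<\min(4U_a,\tau_a)\},$$

$$\eta_{ab}=(1-e_{ab})\,U_a\Big(1-\frac{U_a}{3\tau_b}\Big)_+\mathbf 1\{U_b\le1,\ \alpha<e_{ab}<1\},$$

$$S_a=\frac32\,\mathbf 1\{U_a\le1\}\sum_{b\ne a:\ \alpha<e_{ab}<U_a}L(y^{a,e_{ab}})^2.$$

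These represent, in order, the charge that we remove, its position after the first move, and its final position.

If $d_{ab}>0$ or $\eta_{ab}>0$, then $U_a\le e_{ab}<1$, and Lemma 3(b) gives $\tau_b<U_b\le1$. If $d_{ab}>0$, then also $U_a<\tau_a\le\sigma_a$, so $a$ is the unique leader. Consequently,

$$w_b:=\tau_b-\sum_{a\ne b}d_{ab}\ge0.$$

The total charge at a point is

$$V=\sum_b(w_b+S_b)\,\mathbf 1\{\tau_b<U_b\le1\}.$$

*Step 1: moving charge along a $b$-line.* We show that, on every $b$-line,

$$\int_{\tau_b}^1\sum_{a\ne b}d_{ab}(y^{b,v})\,dv\le\int_{\tau_b}^1\sum_{a\ne b}\eta_{ab}(y^{b,v})\,dv.\tag{6}$$

Parametrize the line by its $b$th coordinate $s=q^{-1}(v)$. We may assume that some $d_{ab}$ is positive somewhere on the line. Let $s^*\le q^{-1}(\tau_b)$ be the supremum of the points where this happens. Choose $a$ such that $d_{ab}>0$ along a sequence converging to $s^*$, and put $\rho=\rho_{ab}$ and $c=q^{-1}(\alpha)$.

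By continuity, at $s^*$ we have

$$U_a=M=:u^*,\qquad u^*\le e_{ab}\le\min(4u^*,\alpha).$$

At that point,

$$\log4\ge\log(e_{ab}/u^*)\ge h(c)\{q^{-1}(u^*)-q^{-1}(e_{ab})\}=h(c)(s^*-z)/\rho.$$

Also, $1-q(s^*)=\int_z^{s^*}hq\le h(s^*)(s^*-z)$. Since $M\ge u^*$ for $s\le s^*$, the left side of (6) is at most

$$(\tau_b-u^*/3)_+\,\frac{\rho\,h(s^*)}{h(c)}\,\log4.\tag{7}$$

Along the line, $\zeta=q^{-1}(e_{ab})$ is an affine function of $s$ with slope $\rho-1/\rho\in(-1/\rho,0)$. Since $\zeta\ge c$ at $s^*$, the interval on which $z<\zeta<c$ lies to the right of $s^*$. On this interval, $U_a\le u^*$, and Lemma 3(b) gives $U_a/\tau_b\ge1/v$. Hence

$$\eta_{ab}\ge\{1-q(\zeta)\}(\tau_b-u^*/3)_+/v.$$

On the same interval, $|dv|/v=h(s)\,|ds|\ge\rho\,h(s^*)\,|d\zeta|$. Finally,

$$\int_z^c\{1-q(\zeta)\}\,d\zeta\ge\frac1{h(c)}\int_\alpha^1\frac{1-x}{x}\,dx=\frac{\log(1/\alpha)-1+\alpha}{h(c)}.$$

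For $\alpha\le0.1$, the last numerator is at least $\log10-0.9>1.40>\log4$. Thus the right side of (6) is at least (7), which proves (6).

It follows that the nonnegative function $w_b+\sum_a\eta_{ab}$ has integral at least $\tau_b(1-\tau_b)$ over $v\in(\tau_b,1]$. Since $f_b(v)\ge f_b(\tau_b)$ there, (2) gives

$$E[w_b\mathbf 1\{\tau_b<U_b\le1\}]+\sum_{a\ne b}E\eta_{ab}\ge E[f_b(\tau_b)\tau_b(1-\tau_b)].\tag{8}$$

*Step 2: moving charge along an $a$-line.* Fix an $a$-line and an index $b\ne a$ with $\alpha<e_{ab}<1$. Put $\ell=L(y^{a,e_{ab}})$. On this line, $\eta_{ab}$ vanishes unless $u\le e_{ab}$. At such points, Lemma 3 gives $\tau_b\le L\le\ell$. Therefore

$$\int\eta_{ab}f_a\,du\le f_a(e_{ab})(1-e_{ab})\int_0^{3\ell}u\Big(1-\frac u{3\ell}\Big)du\le\int_{e_{ab}}^1\frac32\ell^2f_a(u)\,du.$$

Summing over $b$ and using (2) gives $\sum_{b\ne a}E\eta_{ab}\le ES_a$. Since $\tau_a\le\alpha$, the function $S_a$ vanishes unless $\tau_a<U_a\le1$. Summing (8) over $b$ now yields

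$$EV\ge\sum_aE[f_a(\tau_a)\tau_a(1-\tau_a)].\tag{9}$$

*Step 3: pointwise bounds on the charge.* Consider $b$ with $\tau_b<U_b\le1$. List in decreasing order the exit points on the $b$-line that lie in $(\alpha,U_b)$. At the $j$th of them, the number of candidates is at least $R+j$ and at most $k_b\le\alpha/\tau_b$. The smallest $U_i$ there is at most $M$. Comparing the sum that defines $S_b$ with an integral gives

$$S_b\le\frac32\int_R^{\alpha/\tau_b}\min(M,\alpha/r)^2\,dr.\tag{10}$$

In particular, $S_b\le\frac{3\alpha}2(\alpha/R-\tau_b)$. Thus $w_b+S_b\le\alpha/R$, and

$$V\le\alpha\,\mathbf 1\{R\ge1\}.\tag{11}$$

A better bound holds on $\mathcal E$. Let $a$ be the unique leader and put $u=U_a$, so that $Ru\le\alpha$ and $u\le\tau_a$. The terms of $V$ then come from the other $R-1$ candidates, each of which has $\tau_b\le u$. Evaluating (10) and using $\alpha\le0.1$ gives

$$S_b\le0.15(u-\tau_b)+\tfrac32u(\alpha-Ru).$$

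Let $R'=R_a(\min(4u,\tau_a))$ and $\gamma=13/30$. The other candidates fall into two groups.

- Exactly $R'-1$ of them have $e_{ab}\ge\min(4u,\tau_a)$. For these, $w_b=\tau_b$, so $w_b+0.15(u-\tau_b)\le u$.
- For the remaining $R-R'$, we have $w_b=\min(\tau_b,u/3)$, so $w_b+0.15(u-\tau_b)\le\gamma u$.

Moreover, $\frac32(R-1)u\le0.15\le\gamma$. Hence

$$V\le(R'-1)u+\gamma(R-R')u+\gamma(\alpha-Ru)=\gamma\alpha+(1-\gamma)uR'-u.\tag{12}$$

*Step 4: integrating over the errors.* Fix an $a$-line and write $\tau=\tau_a$. Let

$$G=\{u\in(0,\tau):uR_a(u)\le\alpha\},$$

with Lebesgue measure $|G|$, and define

$$\beta(u)=1-(1-\gamma)\alpha-u+(1-\gamma)\alpha\max(1/4,u/\tau).$$

For $u\in G$, there are three cases.

- If $u\ge\tau/4$, then $uR'=uk_a\le\alpha u/\tau$.
- If $4u\in G$, then $uR'\le\alpha/4$.
- The remaining points have measure at most $(\tau-|G|)/4$, and at these points $uR'\le uR_a(u)\le\alpha$.

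By (12), $1-\alpha+V\le\beta$ in the first two cases, and $1-\alpha+V\le\beta+\alpha$ in the third. Since $\beta\ge1-2\alpha\ge\alpha/4$ on $(0,\tau)$, the integral of $\beta$ over $(0,\tau)\setminus G$ covers the excess from the third case. Therefore

$$\int_G(1-\alpha+V)\,du\le\int_0^\tau\beta(u)\,du=\tau-\frac{\tau^2}2-\frac{17}{64}\alpha\tau.\tag{13}$$

Here we used $\int_0^\tau\max(1/4,u/\tau)\,du=17\tau/32$ and $(1-\gamma)\frac{15}{32}=\frac{17}{64}$.

Applying (11) off $\mathcal E$ gives

$$P(\mathcal E)+EV-\alpha P(R\ge1)\le E[(1-\alpha+V)\mathbf 1_{\mathcal E}].$$

Split the right side according to the leader. Its integrand is nonnegative, so we may apply (2), bound $f_a(u)$ by $f_a(\tau_a)$, and use (13). Subtracting (9) then gives

$$P(\mathcal E)\le\alpha(1-\pi_0)+\sum_aE\Big[\tau_af_a(\tau_a)\Big(\frac{\tau_a}2-\frac{17\alpha}{64}\Big)\Big].$$

Since $\tau_a\le\alpha/k_a$,

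$$\frac{\tau_a}2-\frac{17\alpha}{64}\le-\frac\alpha{64}+\frac\alpha4\mathbf 1\{k_a=1\}.$$

By (3), the first term on the right contributes at most $-\alpha P(\mathcal E)/64$. If $k_a=1$, then $a$ is the only candidate for all $u\in(\tau_a,1]$. By (2) and (5), the second term therefore contributes at most $\frac\alpha4\cdot\frac\alpha{1-\alpha}\,\pi_1$. This proves the lemma. ∎

**Proof of Lemma 5.** Monotonicity of $f_a$ gives

$$P(U_a\le t)\le t(1-\varepsilon),\qquad 0<t\le1.\tag{14}$$

This settles the case $m=1$. Otherwise, let $Y^*=\max_{b\ne a}Y_b$ and

$$J(u)=P(Y^*\ge z\mid U_a=u).$$

The function $J$ is nonincreasing. Also, $\mu_a\le0$ implies $\varepsilon\ge1-\lambda$, so

$$P(Y^*\ge z)\le1-\nu_a\le1-\varepsilon\le\lambda.$$

For each $v\in(0,1]$, we can therefore write $P(Y^*\ge z\mid U_a>v)=\bar\Phi(z')$ with $z'\ge z$.

Write $Y=\mu+AZ$, where $Z$ is standard normal, the rows of $A$ have unit length, and $Y_a=\mu_a+Z_1$. Conditioning on $U_a>v$ truncates $Z_1$ from above. This truncated law is the image of a standard normal under $x\mapsto\Phi^{-1}(p\,\Phi(x))$, where $p=P(U_a>v)$. That map is 1-Lipschitz, by concavity of $\phi\circ\Phi^{-1}$.

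Thus the conditional law of $Y^*$ is that of a 1-Lipschitz function of a standard normal vector. For $t\in(0,1)$ and $d=q^{-1}(t)-z$, isoperimetry and log-concavity of $\bar\Phi$ give

$$P\{q(Y^*)\le t\mid U_a>v\}\le\bar\Phi(z'+d)\le\frac{\bar\Phi(z+d)}{\bar\Phi(z)}\,\bar\Phi(z')=t\,P(Y^*\ge z\mid U_a>v).\tag{15}$$

If $a$ and another index are both candidates, then $t_R\le\alpha/2$. Hence $\mathcal E$ is contained in the union of the four events

$$\{U_a\le\tfrac\alpha2\},\qquad\{\tfrac\alpha2<U_a\le\alpha,\ Y^*<z\},$$

$$\{U_a>\tfrac\alpha2,\ q(Y^*)\le\tfrac\alpha2\},\qquad\{U_a>1,\ q(Y^*)\le\alpha\}.$$

Applying (15) to the last two gives $P(\mathcal E)\le E\psi(U_a)$, where

$$\psi(u)=\mathbf 1\{u\le\alpha\}+J(u)\Big[\tfrac\alpha2\mathbf 1\{u>\tfrac\alpha2\}+\alpha\mathbf 1\{u>1\}-\mathbf 1\{\tfrac\alpha2<u\le\alpha\}\Big].$$

The bracket is nonpositive for $u\le\alpha$ and nonnegative for $u>\alpha$. Replacing $J(u)$ by $J(\alpha)$ can therefore only increase $\psi$. It follows that $P(\mathcal E)$ is at most a convex combination of $P(U_a\le\alpha)$ and

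$$\tfrac\alpha2+\big(1-\tfrac\alpha2\big)P\big(U_a\le\tfrac\alpha2\big)+\alpha\varepsilon.$$

By (14), the first quantity is at most $\alpha$. The second is at most

$$\alpha-\frac{\alpha^2}4+\alpha\varepsilon\Big(\frac12+\frac\alpha4\Big),$$

which is at most $\alpha$ because $\varepsilon\le\alpha/3$. ∎

**Proof of Theorem 2.** Choose $a$ to maximize $\nu_a$, and put $\nu=\nu_a$ and $\varepsilon=P(U_a>1)$. By Lemma 5, we may assume that $\varepsilon>\min(\nu,\alpha/3)$.

The events "$a$ is not a candidate" and "no other index is a candidate" are decreasing. Their probabilities are $\varepsilon$ and at least $\nu$, respectively. Association gives

$$\pi_0\ge\varepsilon\nu\ge\min(\nu^2,\nu\alpha/3),$$

and hence $\nu^2\le\pi_0+9\pi_0^2/\alpha^2$.

Next, divide the indices into two groups by assigning them one at a time to the group whose total of $\nu_b$ is currently smaller. The two totals sum to $\pi_1$ and differ by at most $\nu$. The probability that one group contains no candidate is at least the other group's total. Association therefore gives

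$$\pi_0\ge(\pi_1^2-\nu^2)/4.$$

Put $p=\pi_0/\alpha$. Combining these bounds and using $\alpha\le0.1$,

$$\pi_1^2\le5\alpha p+9p^2\le\frac p2+9p^2\le\Big(\frac{18}5\Big)^2\Big(p+\frac1{64}\Big)^2.$$

For the last inequality, the difference between the two sides is at least $3.96p^2-0.095p+0.003$, which has negative discriminant. Since $4(1-\alpha)\ge18/5$, we obtain

$$\frac{\alpha^2}{4(1-\alpha)}\,\pi_1\le\alpha\pi_0+\frac{\alpha^2}{64}.$$

Lemma 4 now gives $(1+\alpha/64)P(\mathcal E)\le\alpha(1+\alpha/64)$. Thus $P(\mathcal E)\le\alpha$. ∎

**Proof of Corollary 1.** Take a subsequence along which the FWER tends to its limit superior. Pass to a further subsequence on which the set of true hypotheses is constant and, for each true hypothesis, $n^{1/2}\theta_{n,i}/s_{n,i}$ converges to some $\mu_i\in[-\infty,0]$.

With probability tending to one, no index with $\mu_i=-\infty$ is a candidate. By Slutsky's theorem, the statistics of the other true hypotheses converge jointly to a normal vector. This vector has nonpositive means, and its correlation matrix is a principal submatrix of $\Sigma$. The boundary of $\mathcal E$ has probability zero under the limit. The reduction in Section 1.2, together with Theorem 1 or Theorem 2, completes the proof. ∎
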